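\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{oproblem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\PH}{\mathbf{PH}}
\newcommand{\shP}{\#\mathbf{P}}
\newcommand{\PshP}{\mathbf{P}^{\shP}}
\newcommand{\CeP}{\mathbf{C}_{=}\mathbf{P}}
\newcommand{\CHROM}{\mathrm{CHROM}}
\newcommand{\FLAG}{\mathrm{FLAG}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\per}{per}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Which Polynomials Are Chromatic?]{Which Polynomials Are Chromatic?\\
Subset Expansions and\\ the Limits of Characterization}
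\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Read asked in 1968 which polynomials are chromatic polynomials, and when
two graphs have the same one. For the independence polynomial, the first
question asks for the face vectors of flag complexes. We prove that none of
these questions has an answer within the polynomial hierarchy, unless the
hierarchy collapses. The same holds for the question of which graphs are
chromatically unique. Moreover, chromatic equivalence is $\CeP$-complete,
and recognizing face vectors of flag complexes is $\NP$-hard.
The proofs unwind a recursive definition into a subset expansion formula
whose terms can be read back from the polynomial.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Three questions come with every graph polynomial. Which polynomials occur
as its values? When do two graphs have the same value? Which graphs are
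determined by their value? For the chromatic polynomial $P(G,x)$, the first
two are among the unsolved problems of Read \cite{Read}, and the first is
the title of a paper by Wilf \cite{Wilf}. The third goes back to Chao and
Whitehead \cite{CW}. Strong necessary conditions on $P(G,x)$ are known,
concerning its roots \cite{Jackson} and its coefficients \cite{Huh}. Many
families of chromatically equivalent and of chromatically unique graphs
have been found, cf.\ \cite{KT,DKT}. No general criterion is known for any
of the three questions.

The independence polynomial $I(G,x)$ is the sum of $x^{|X|}$ over the
independent sets $X$ of $G$. Its coefficient sequences are exactly the face
vectors of flag complexes. The Kruskal--Katona theorem describes the face
vectors of arbitrary simplicial complexes. For flag complexes, Frohmader
\cite{Frohmader} proved a necessary condition conjectured by Eckhoff and
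Kalai, but a characterization is a long-standing open problem.

To settle such a question negatively, one has to say what counts as an
answer. The Kruskal--Katona conditions can be tested in polynomial time.
We allow much more: a polynomial time test preceded by any fixed number of
quantifiers over objects of polynomial size. The properties which can be
expressed in this way form the polynomial hierarchy $\PH$.

We derive two expansions in the manner of Godlin, Katz and Makowsky \cite{GKM}. They
evaluate a linear recurrence along a fixed order, record each branch of the
computation by subsets of the graph, and sum over the branches. The result
is a subset expansion formula, and any admissible order may be used. Take
for instance
\begin{equation}\label{eq:indrec}
I(G,x)=I(G-w,x)+x\cdot I(G-N[w],x).
\end{equation}
Let $J$ be an independent set, and eliminate the vertices of
$W=V(G)\setminus J$ first. With $y=1+x$ this gives
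\begin{equation}\label{eq:indexp}
I(G,y-1)=\sum_{X\subseteq W\text{ independent}}(y-1)^{|X|}\,y^{\nu(X)},
\end{equation}
where $\nu(X)$ counts the vertices of $J$ with no neighbor in $X$.

We use such expansions in the opposite direction. If $W$ is small and $J$
is large, the terms of (\ref{eq:indexp}) can lie so far apart that they can
be read from their sum. We give tests on a polynomial which force
\emph{every} graph with that polynomial into this situation. A few terms,
which are easy to compute, then identify the graph. The other terms contain
a $\shP$-hard count. Whoever can confirm that the polynomial belongs to
some graph has therefore confirmed the count.

Our main result, Theorem \ref{th:main}, says that neither the set of
chromatic polynomials nor the set of face vectors of flag complexes lies in
$\PH$, unless $\PH$ collapses. The second set is also $\NP$-hard
(Theorem \ref{th:flag}). Theorem \ref{th:eq} treats the other two questions:
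chromatic equivalence is $\CeP$-complete, and chromatic uniqueness is hard
for the complementary class. So these properties, too, are outside $\PH$
unless it collapses. Some hypothesis is needed here. The three chromatic
problems lie in $\mathbf{PSPACE}$, so an unconditional result would separate
$\mathbf{P}$ from $\mathbf{PSPACE}$.

We know of no earlier hardness result for these problems. The complexity of
chromatic equivalence and uniqueness was raised by Bukovac, Farr and Morgan
\cite{BFM} in their study of certificates. Nevo \cite{Nevo} considered the
complexity of recognizing face vectors of polytopes and spheres. The use of
$\PH$ to exclude a characterization follows Chan and Pak \cite{CP}.
Curticapean \cite{Curticapean} proved that comparing the numbers of perfect
matchings of two graphs is $\CeP$-complete. There a single number is
compared, whereas we must make all coefficients agree. The chromaticity of
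complete bipartite graphs with a few edges deleted was studied in
\cite{TK,DKTLH}. Section \ref{se:eq} uses the parity gadget of Cai, F\"urer
and Immerman \cite{CFI}, whose effect on perfect matchings was exploited by
Dawar and Wilsenach \cite{DW}.

Section \ref{se:classes} recalls what we need from complexity theory.
Section \ref{se:exp} derives the expansions, and Section \ref{se:read} shows
how to read them. The main theorem is proved in Section \ref{se:main} and
supplemented in Section \ref{se:further}. Section \ref{se:eq} deals with
equivalence and uniqueness, and Section \ref{se:conclu} lists open problems.

\section{Counting classes}
\label{se:classes}

Graphs are finite and simple unless we say otherwise. A polynomial is given
by the list of its coefficients, written in binary. We denote by $\CHROM$
the set of chromatic polynomials, and by $\FLAG$ the set of independence
polynomials. Two graphs are \emph{chromatically equivalent} if they have the
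same chromatic polynomial. A graph is \emph{chromatically unique} if every
graph chromatically equivalent to it is isomorphic to it.

\subsection{Languages which certify counting}

The class $\CeP$ consists of the languages $\{w: f(w)=g(w)\}$ with
$f,g\in\shP$. It contains $\coNP$. Hardness of languages refers to
polynomial time many-one reductions, and hardness of functions to polynomial
time Turing reductions. We use the following results.

\begin{theorem}\label{th:known}\
\begin{enumerate}
\item $\PH\subseteq\PshP$ \cite{Toda}.
\item Counting the perfect matchings of a bipartite graph is $\shP$-hard
\cite{Valiant}, and so is counting the vertex covers of a graph \cite{PB}.
\item The following problem is $\NP$-complete for numbers written in unary
\cite[SP17]{GJ}. Given three lists of $k$ positive integers, can the first
be matched with the second so that the $k$ sums form the third?
\end{enumerate}
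\end{theorem}

\begin{definition}
A language $\cL$ \emph{certifies counting} if $\PshP\subseteq\NP^{\cL}$.
\end{definition}

\begin{proposition}\label{pr:collapse}\
\begin{enumerate}
\item If $\cL$ certifies counting and $\cL\in\Sigma^p_k$, then
$\PH=\Sigma^p_{k+1}$.
\item If $\cL$ or its complement is $\CeP$-hard, then $\cL$ certifies
counting.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We have $\PH\subseteq\PshP\subseteq\NP^{\cL}\subseteq\Sigma^p_{k+1}$.
(ii) For $f\in\shP$, the set of pairs $(w,f(w))$ is in $\CeP$. So one can
guess the answer to each query and check it with $\cL$.
\end{proof}

\subsection{Vanishing permanents}

The next lemma is a known consequence of Valiant's construction. We include
a proof, which uses an equality gadget as in \cite{DHMTW}.

\begin{lemma}\label{le:per}
It is $\CeP$-hard to decide whether $\per Q=0$ for
$Q\in\{0,1,-1\}^{n\times n}$. One may assume that $n\ge3$, that each row has
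more entries $1$ than $-1$, and that the bipartite graph of the non-zero
entries has no $4$-cycle.
\end{lemma}
\begin{proof}
Let $f,g\in\shP$. From $w$, the parsimonious Cook--Levin reduction gives a
formula in conjunctive normal form, with at most three variables per clause
and a distinguished variable $\xi_0$, such that $f(w)-g(w)$ is the sum of
$(-1)^{\xi_0}$ over its satisfying assignments.

A \emph{selector} is a digraph formed by directed cycles, its options, which
share exactly one vertex. All other vertices carry loops. A cycle cover uses
exactly one option. Take a selector for each variable, with one option for
each truth value. Take one for each clause $C$, with one option for each
satisfying assignment $\beta$ of the variables of $C$.

Each option begins with two plain edges. The option $\beta$ of $C$ continues
with one edge for each variable $\xi$ of $C$. The option $\xi=b$ continues
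with one bundle of parallel edges for each clause $C$ containing $\xi$. The
bundle has one edge for each $\beta$ with $\beta(\xi)=b$. The two edges
belonging to a triple $(C,\beta,\xi)$ form a \emph{couple}. One plain edge of
the option $\xi_0=1$ has weight $-1$, and all other edges have weight $1$.
The cycle covers which use both or neither edge of every couple correspond
to the satisfying assignments. They all use the same number of couples.

Subdivide the two edges of each couple by vertices $1$ and $2$. Add a vertex
$0$ and all nine edges on $\{0,1,2\}$. The loop at $0$ has weight $-1$ and
the other new edges have weight $1$. If a cycle cover enters this gadget
zero, one or two times, the weights of its completions inside the gadget sum
to $2$, $0$ or $-1$, respectively. So the weighted adjacency matrix $Q_0$
has $\per Q_0=\pm2^t(f(w)-g(w))$ for some $t$.

Let $n_0$ be the order of $Q_0$. Append $n_0+1$ columns of ones, and then
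$n_0+1$ rows which form an identity matrix on the new columns and vanish on
the old ones. Next replace each non-zero entry $q$, in position $(i,j)$, by
a new row $i'$ and a new column $j'$, with $q$ in position $(i,j')$ and $1$
in positions $(i',j')$ and $(i',j)$. Both steps preserve the permanent, and
the result has the required form.
\end{proof}

\section{Subset expansion formulas}
\label{se:exp}

\subsection{The independence polynomial}

Apply (\ref{eq:indrec}) to the vertices of $W$ in a fixed order, skipping
those already deleted. A branch is determined by the set $X$ of vertices at
which the second summand is taken, and $X$ ranges over the independent
subsets of $W$. The branch has weight $x^{|X|}$ and ends in an edgeless
graph with $\nu(X)$ vertices. This proves (\ref{eq:indexp}).

\subsection{The chromatic polynomial}

From now on $S$ denotes a bipartite graph without isolated vertices, with a
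specified left and right side. Isomorphisms of such graphs preserve the
sides. A \emph{biclique} is a complete bipartite subgraph with at least one
edge.

\begin{definition}[Packing polynomial]
Let $\beta(j,a,b)$ be the number of sets of $j$ vertex-disjoint bicliques of
$S$ which together cover $a$ left and $b$ right vertices. We put
$$
B_j(u,v)=\sum_{a,b}\beta(j,a,b)\,u^av^b,\qquad
B(S;z,u,v)=\sum_j z^jB_j(u,v).
$$
\end{definition}

\begin{proposition}\label{pr:chromexp}
Let $G=K_{n_1,n_2}-E(S)$, where $n_1,n_2>|E(S)|$. For all integers $x\ge0$,
\begin{equation}\label{eq:chromexp}
P(G,x)=\sum_{k,\ell\ge1}k^{n_1}\ell^{n_2}
\sum_{\substack{i,j\ge0\\ i+j=x-k-\ell}}
\frac{(-1)^i\,x!}{k!\,\ell!\,i!}\,B_j(1/k,1/\ell).
\end{equation}
\end{proposition}
\begin{proof}
Apply $P(G)=P(G+e)+P(G/e)$ to the edges $e$ of $S$ in a fixed order. Skip
$e$ if its ends have become equal or adjacent. On each branch, the sets of
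identified vertices are disjoint bicliques of $S$. Each set of disjoint
bicliques comes from exactly one branch, the one which contracts $e$ iff $e$
lies in one of them. This branch ends in the join of $K_j$ and
$K_{n_1-a,n_2-b}$. Hence
$$
P(G,x)=\sum_{j,a,b}\beta(j,a,b)\,x(x-1)\cdots(x-j+1)\,
P(K_{n_1-a,n_2-b},x-j).
$$
A coloring of a complete bipartite graph is proper iff no color occurs on
both sides. For one color, the indicator of this condition is
$$
[\text{absent on the right}]+[\text{absent on the left}]
-[\text{absent on both sides}].
$$
Multiplying over $t$ colors, we get for $p,q\ge1$
$$
P(K_{p,q},t)=\sum_{k+\ell+i=t}\frac{(-1)^i\,t!}{k!\,\ell!\,i!}\,k^p\ell^q .
$$
Substitution gives (\ref{eq:chromexp}).
\end{proof}

\subsection{Graphs with pendant vertices}

Let $H$ be a bipartite graph without $4$-cycles, and let $\lambda(c)\ge1$
for $c\in V(H)$. We obtain $H^\lambda$ by attaching $\lambda(c)$ pendant
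vertices to each $c$. For a left vertex $c$ put $\omega(c)=u$ and
$\varphi(c)=(1+v)^{\lambda(c)}$. For a right vertex put $\omega(c)=v$ and
$\varphi(c)=(1+u)^{\lambda(c)}$.

\begin{definition}[Configuration]
A \emph{configuration} gives each vertex $c$ of $H$ one of four roles:
\begin{enumerate}
\item a \emph{center}, with weight $z\,\omega(c)\varphi(c)$;
\item a \emph{leaf} of a specified adjacent center, with weight $\omega(c)$;
\item \emph{single}, with weight $1-z\,\omega(c)$;
\item \emph{matched} with a neighbor, which in turn is matched with $c$.
The two together have weight $\eta=-zuv$.
\end{enumerate}
The weight of the configuration is the product of these weights.
\end{definition}

\begin{proposition}\label{pr:roles}
$B(H^\lambda)$ is the sum of the weights of all configurations.
\end{proposition}
\begin{proof}
All bicliques of $H^\lambda$ are stars. Expanding $\varphi(c)$ lets each
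center choose a set of its pendant vertices as further leaves. A center
without any leaves cancels against the term $-z\omega(c)$ of a single
vertex. A star which is just one edge of $H$ is counted $1+1-1$ times: once
for each choice of its center, and negatively as a matched edge. Every other
star is counted once.
\end{proof}

\begin{example}\label{ex:pm}
At $z=u=v=-1$, centers and single vertices have weight $0$, and $\eta=1$. So
$B(H^\lambda;-1,-1,-1)$ is the number of perfect matchings of $H$.
\end{example}

\section{Reading an expansion from its value}
\label{se:read}

The two algorithms of this section receive only a polynomial. What matters
is that their conclusions hold for every graph with that polynomial.

\subsection{Independence polynomials}

Let $r\ge2$, and let $a_1,\ldots,a_r,k,\Delta$ be non-negative integers,
written in unary. For $X\subseteq[r]$ let $a(X)=\sum_{i\in X}a_i$. Put
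\begin{gather*}
M=k+1,\qquad D=M\,a([r])+\Delta,\qquad L=M(2D+r+1),\\
\lambda_i=L+Ma_i,\qquad \Lambda=\sum_i\lambda_i,\qquad N=\Lambda+k.
\end{gather*}
A \emph{system} $\cE$ is a multiset of $k$ subsets of $[r]$, each of size at
least $2$, whose sizes sum to $\Delta$. The graph $G(\cE)$ consists of the
independent set $[r]$, of $\lambda_i$ pendant vertices at each $i$, and of
one vertex with neighborhood $E$ for each $E\in\cE$. It has $N+r$ vertices
and $rL+D$ edges.

Let $h(X)$ count the members of $\cE$ disjoint from $X$. The \emph{profile}
of $\cE$ is the multiset of the triples $(|X|,a(X),h(X))$, $X\subseteq[r]$.
It is given by its multiplicities.

\begin{lemma}\label{le:readind}
There is a polynomial time algorithm which, given these parameters and a
polynomial $p$, behaves as follows whenever $p=I(G,x)$ for some graph $G$.
If $G\cong G(\cE)$ for a system $\cE$, it returns the profile of $\cE$.
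Otherwise it rejects.
\end{lemma}
\begin{proof}
Put $q(y)=p(y-1)$. The algorithm first checks that
\begin{enumerate}
\item the coefficients of $x$ and $x^2$ in $p$ are those of a graph with
$N+r$ vertices and $rL+D$ edges;
\item $q(0)\neq0$;
\item $q(y)-y^N$ has degree at most $N-L+1$.
\end{enumerate}
Each $G(\cE)$ passes, by (\ref{eq:indexp}) with $W=[r]$. Indeed,
$\nu(X)\le N-|X|L$, and $\nu(X)=0$ only for $X=W$.

Suppose that $G$ passes. By (iii) it has an independent set $J$ of size $N$.
By (i) the complement $W$ of $J$ has size $r$. Let $d_w$ be the number of
neighbors of $w\in W$ in $J$. The terms of (\ref{eq:indexp}) are monic, so
those of largest degree among the terms with $X\ne\emptyset$ do not cancel.
Thus (iii) gives $d_w\ge L$ for all $w$.

Since $\sum_w d_w\le rL+D$, any $j$ vertices of $W$ together have at most
$jL+D$ neighbors in $J$. By (ii), $G$ has no isolated vertex, so every
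vertex of $J$ has a neighbor in $W$. The $j$ vertices therefore have at
least $N-(r-j)L-D\ge jL-D$ neighbors in $J$. It follows that all exponents in
the terms of (\ref{eq:indexp}) with $|X|=j$ lie in the interval
\begin{equation}\label{eq:window}
[\,N-jL-D,\ N-jL+D+r\,].
\end{equation}
These intervals are disjoint, because $L>2D+r$. Dividing the part of $q$ in
the $j$-th interval by $(y-1)^j$, the algorithm finds
$$
U_j(y)=\sum_{X\subseteq W\text{ independent},\ |X|=j}y^{\nu(X)}
\qquad(0\le j\le r).
$$

It checks that $U_r=1$ and $U_{r-1}=\sum_i y^{\lambda_i}$. The first
equation says that $W$ is independent. The second then says that the numbers
of pendant neighbors of its vertices are $\lambda_1,\ldots,\lambda_r$. In
view of (i), both hold iff $G\cong G(\cE)$ for a system $\cE$. In that case
$$\nu(X)=\Lambda-|X|L-M\,a(X)+h(X).$$
As $M$ divides $L$ and $\Lambda$, and $0\le h(X)<M$, the $U_j$ give the
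profile.
\end{proof}

\subsection{Chromatic polynomials}

For $s\ge1$ let $\Pi$ consist of the first $6s+6$ primes larger than $s+1$.
In this subsection we put
$$
\delta=s+1,\quad L=s+\delta^2,\quad T=s+2\max\Pi,\quad
N=L+T^3(3L+T+5).
$$
These numbers are polynomially bounded in $s$. If $S$ has $s$ edges, let
$$G(S)=K_{N+\delta,N-\delta}-E(S),$$
with the left side of $S$ inside the larger side. This graph is connected
and its sides have different sizes, so it determines $S$ up to isomorphism.

\begin{lemma}\label{le:readchrom}
There is a polynomial time algorithm which, given $s$ in unary and a
polynomial $p$, behaves as follows whenever $p=P(G,x)$ for some graph $G$.
If $G\cong G(S)$ for some $S$ with $s$ edges, it returns $B(S)$. Otherwise
it rejects.
\end{lemma}
\begin{proof}
The algorithm checks that $p=x^{2N}-(N^2-L)x^{2N-1}+\cdots$ and $p(2)\ne0$.
Then $G$ is bipartite, with $2N$ vertices and $N^2-L$ edges. So
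$G=K_{N+\varepsilon,N-\varepsilon}-E(S)$ for some $\varepsilon\ge0$ and some
$S$ with $L-\varepsilon^2$ edges.

For an integer $0\le x\le T$, collect the terms of (\ref{eq:chromexp})
according to $m=k\ell$:
\begin{gather*}
p(x)=\sum_{m=1}^{T^2}C_m(x)\,m^{N-L},\\
C_m(x)=\sum_{k\ell=m}k^{L+\varepsilon}\ell^{L-\varepsilon}
\sum_{i+j=x-k-\ell}\frac{(-1)^i\,x!}{k!\,\ell!\,i!}\,B_j(1/k,1/\ell).
\end{gather*}
Each $B_j$ has degree at most $L-\varepsilon^2\le L-\varepsilon$ in each
variable, so $C_m(x)$ is an integer. There are at most $2^L$ sets of
disjoint bicliques, so $|C_m(x)|\le 2^LT^{2L+T+1}$. Hence the terms with
index less than $m$, divided by $m^{N-L}$, sum to at most
$$T^{3L+T+3}\exp\bigl(-(N-L)/T^2\bigr)<1/2$$
in absolute value. The algorithm can therefore find all the $C_m(x)$, from
$m=T^2$ downwards, by rounding and subtracting.

Let $k,\ell\in\Pi$ be distinct, let $0\le j\le s$, and take $x=k+\ell+j$.
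Since $1+k\ell>x$, only the factorizations $k\cdot\ell$ and $\ell\cdot k$
contribute to $C_{k\ell}(x)$. Thus
$$
\frac{k!\,\ell!}{x!\,(k\ell)^L}\,C_{k\ell}(x)
=\sum_{i=0}^{j}\frac{(-1)^i}{i!}\,D_{j-i}(1/k,1/\ell),
$$
where
$D_j(u,v)=(v/u)^{\varepsilon}B_j(u,v)+(u/v)^{\varepsilon}B_j(v,u)$.
This triangular system gives the values $D_j(1/k,1/\ell)$ for $j\le s$.

The value $D_0(1/k,1/\ell)=(k/\ell)^{\varepsilon}+(\ell/k)^{\varepsilon}$
determines $\varepsilon$. The algorithm rejects unless
$\varepsilon=\delta$. If $\varepsilon=\delta$, then $S$ has $s$ edges and
$G\cong G(S)$. The polynomial
$$(uv)^\delta D_j=v^{2\delta}B_j(u,v)+u^{2\delta}B_j(v,u)$$
then has degree at most $3s+2$ in each variable. It is found by
interpolation, with $k$ from one half of $\Pi$ and $\ell$ from the other.
Its monomials of degree at most $s$ in $u$ form $v^{2\delta}B_j(u,v)$.
\end{proof}

\subsection{Packings with one or two bicliques}

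\begin{lemma}\label{le:local}
$B_1$ determines whether $S$ has a $4$-cycle. If $S$ has none, then $B_1$
and $B_2$ can be computed from $S$ in polynomial time, and they determine
\begin{enumerate}
\item the degree sequence of each side;
\item for all $d,d'$, the number $e(d,d')$ of edges from a left vertex of
degree $d$ to a right vertex of degree $d'$;
\item for each side and each $D$, the number of pairs of vertices on that
side which have a common neighbor and degree sum $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number of $4$-cycles is $\beta(1,2,2)$. Suppose there are none, so that
all bicliques are stars. The numbers
$\beta(1,1,b)=\sum_{c\text{ left}}\binom{d_c}{b}$, $b\ge1$, and their
counterparts for the right side give (i).

Let $a,b\ge3$. Of two disjoint stars covering $a$ left and $b$ right
vertices, one has a left center and $b-1$ leaves, and the other has a right
center and $a-1$ leaves. With $A$ the adjacency matrix of $S$, we get
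$$
\beta(2,a,b)=\sum_{c\text{ left},\ c'\text{ right}}
\binom{d_c-A_{cc'}}{b-1}\binom{d_{c'}-A_{cc'}}{a-1}.
$$
By triangularity, these numbers determine, for all $d,d'\ge2$, how many
pairs have $(d_c-A_{cc'},d_{c'}-A_{cc'})=(d,d')$. This count is the number
of pairs with $(d_c,d_{c'})=(d,d')$, minus $e(d,d')$, plus $e(d+1,d'+1)$.
Downward induction gives $e(d,d')$ for $d,d'\ge2$. The remaining values in
(ii) follow from (i).

Two left vertices of degrees $d,d'$ have $\gamma\in\{0,1\}$ common
neighbors. Their contribution to the coefficient of $u^2$ in $B_2$ is
$$
\bigl((1+v)^d-1\bigr)\bigl((1+v)^{d'}-1\bigr)-\gamma\,v^2(1+v)^{d+d'-2}.
$$
Together with (i), this gives (iii) for the left side. The right side is
symmetric. These formulas cover all coefficients of $B_1$ and $B_2$, and
they can be evaluated in polynomial time.
\end{proof}

\section{Main result}
\label{se:main}

\begin{theorem}\label{th:main}
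Both $\CHROM$ and $\FLAG$ certify counting. Hence neither of them is in
$\PH$, unless $\PH$ collapses. If one of them is in $\NP$, then
$\NP=\PshP$.
\end{theorem}

The two cases share the following step.

\begin{lemma}\label{le:scheme}
Let $\cL$ be a language and $f$ a $\shP$-hard function. Suppose that a
polynomial time algorithm, which on input $(H,p)$ rejects or returns a
number, has these properties:
\begin{enumerate}
\item for each $H$, some $p\in\cL$ of polynomial length is not rejected;
\item if $p\in\cL$ is not rejected, the number returned is $f(H)$.
\end{enumerate}
Then $\cL$ certifies counting. If $\cL\in\NP$, then $\NP=\PshP$.
\end{lemma}
\begin{proof}
Simulate a polynomial time machine with oracle $f$. At each query $H$, guess
$p$, ask whether $p\in\cL$, and run the algorithm. Abort if $p\notin\cL$ or
if $p$ is rejected. By (i) some computation is never aborted, and by (ii)
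every such computation uses correct answers. Only positive answers from
$\cL$ are needed. If $\cL\in\NP$, they can be replaced by guessed witnesses.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $\FLAG$, let $f(H)$ be the number of vertex covers of a graph $H$ on
$[r]$, $r\ge2$. Take $k=|E(H)|$, $\Delta=2k$ and $a_i=i+2ri^2$. A system is
then a multiset of pairs. For $i\ne i'$, the sum $a_i+a_{i'}$ determines
$i+i'$ and $i^2+i'^2$, and hence the pair $\{i,i'\}$. So the triples of the
profile with $|X|=r-2$ show the multiplicity of every pair in the system.

Run the algorithm of Lemma \ref{le:readind} on $p$, and reject unless these
multiplicities describe $E(H)$. Otherwise return the number of triples with
$h(X)=0$. The independence polynomial of $G(E(H))$ is not rejected. If
$p\in\FLAG$ is not rejected, the profile is that of $E(H)$, and the number
returned is $f(H)$.

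For $\CHROM$, let $f(H)$ be the number of perfect matchings of a bipartite
graph $H$. Replacing each edge by a path of length three preserves this
number, so we may assume that $H$ has no $4$-cycle. Choose polynomially
bounded $\lambda(c)\ge1$ such that, in $S=H^\lambda$, the vertices of $H$
have distinct degrees, all at least $2$.

Run the algorithm of Lemma \ref{le:readchrom} on $p$, with $s=|E(S)|$.
Reject unless the coefficients of $z$ and $z^2$ in its output are the
polynomials $B_1$ and $B_2$ of $S$. By Lemma \ref{le:local}, this can be
checked in polynomial time. Otherwise return the value of the output at
$z=u=v=-1$.

The polynomial $P(G(S),x)$ is not rejected. If $p\in\CHROM$ is not rejected,
the output is $B(S')$ for some $S'$ with the same $B_1$ and $B_2$ as $S$.
Each degree larger than $1$ occurs at most once in $S$, so parts (i) and
(ii) of Lemma \ref{le:local} give $S'\cong S$. By Example \ref{ex:pm}, the
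number returned is $f(H)$.

Both functions $f$ are $\shP$-hard. Lemma \ref{le:scheme} and
Proposition \ref{pr:collapse} complete the proof.
\end{proof}

\section{Further recognition problems}
\label{se:further}

\subsection{The Tutte polynomial}

\begin{corollary}
The set of Tutte polynomials of graphs certifies counting, whether or not
loops and multiple edges are allowed.
\end{corollary}
\begin{proof}
Let $T(x,y)$ be a Tutte polynomial of degree $\rho$ in $x$. Gluing
components at vertices does not change $T$, so it belongs to a connected
multigraph. Hence $p(x)=(-1)^\rho x\,T(1-x,0)$ is zero or lies in $\CHROM$.
If $T$ belongs to $G(S)$, then $p=P(G(S),x)$. Applying to $p$ the algorithm
used for $\CHROM$, we obtain the hypotheses of Lemma \ref{le:scheme}.
\end{proof}

\subsection{Face vectors of flag complexes}

The reduction in Theorem \ref{th:main} is nondeterministic. For $\FLAG$
there is also a deterministic one.

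\begin{theorem}\label{th:flag}
$\FLAG$ is $\NP$-hard.
\end{theorem}
\begin{proof}
Start from the problem of Theorem \ref{th:known}(iii), with $k\ge2$. Choose
a number larger than twice every entry, and add it to all entries of the
second and third lists. Let $a_1,\ldots,a_r$, $r=2k$, be the entries of the
first two lists, and $b_1,\ldots,b_k$ those of the third. A pair with sum
$b_t$ must now take one entry from each of the first two lists. So we ask
whether $[r]$ has a perfect matching $F$ whose sums $a(e)$, $e\in F$, are
$b_1,\ldots,b_k$. We may assume $\sum_t b_t=a([r])$.

Put $\Delta=k(r-2)$. For a perfect matching $F$, the complements of its
pairs form a system $\cE_F$. Here $h(\emptyset)=k$, and $h(X)=1$ if $X$ is a
singleton or a pair of $F$. In all other cases $h(X)=0$. By
(\ref{eq:indexp}),
$$
I(G(\cE_F),y-1)=q_0(y)+(y-1)^3\sum_{e\in F}y^{\Lambda-2L-M\,a(e)},
$$
where
$$
q_0(y)=\prod_{i=1}^r(y-1+y^{\lambda_i})+y^\Lambda(y^k-1)
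+(y-1)^2\sum_{i=1}^r y^{\Lambda-\lambda_i}
$$
does not depend on $F$. The reduction outputs the polynomial $p$ given by
$$p(y-1)=q_0(y)+(y-1)^3\sum_{t=1}^k y^{\Lambda-2L-Mb_t}.$$
If the required matching exists, then $p\in\FLAG$.

Conversely, let $p=I(G,x)$, and fix any perfect matching $F_0$. The
difference of $p(y-1)$ and $I(G(\cE_{F_0}),y-1)$ is divisible by $y(y-1)^3$.
Its exponents lie in the interval (\ref{eq:window}) with $j=2$. Since
$r\ge4$, the polynomial $p$ passes all checks in the proof of
Lemma \ref{le:readind}, and it gives the same $U_1$ and $U_3$ as
$\cE_{F_0}$. So $G\cong G(\cE)$ for a system $\cE$ with $h=1$ on singletons
and $h=0$ on triples.

The complements of the $k$ members of $\cE$ therefore partition $[2k]$ into
sets of size at most $2$. Hence $\cE=\cE_F$ for a perfect matching $F$.
Comparing the two formulas for $p$ shows that the sums of $F$ are
$b_1,\ldots,b_k$.
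\end{proof}

\section{Chromatic equivalence and chromatic uniqueness}
\label{se:eq}

\begin{theorem}\label{th:eq}\
\begin{enumerate}
\item Deciding whether two graphs are chromatically equivalent is
$\CeP$-complete.
\item Deciding whether a graph is not chromatically unique is $\CeP$-hard.
\end{enumerate}
Both statements hold for connected bipartite input graphs. Neither problem
is in $\PH$, unless $\PH$ collapses.
\end{theorem}

We construct a graph which has only one possible chromatic mate. Whether the
two are equivalent will depend on a permanent.

\subsection{The construction}

Let $Q$ be as in Lemma \ref{le:per}, with rows indexed by $\Z/n$, and let
$\sigma\in(\Z/2)^n$. The graph $H_\sigma$ has a vertex $y_j$ for each column
$j$. For each row $i$ it has a \emph{block}, which consists of the following
parts. We omit the superscript $i$ where possible.
\begin{enumerate}
\item A cycle
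$w_1\,f_1\,g_1\,f_2\,w_2\,f_3\,g_2\,f_4\,w_3\,f_5\,g_3\,f_6$ of length $12$.
\item A pair $o_0,o_1$, where $f_j$ is adjacent to $o_{j\bmod 2}$.
\item Two \emph{terminals}: $t_+$, adjacent to $w_1$ and to all $y_j$ with
$Q_{ij}=1$, and $t_-$, adjacent to $w_2$ and to all $y_j$ with $Q_{ij}=-1$.
\item A pair $r_0,r_1$.
\item The \emph{parity gadget}: four vertices $m_{abc}$, for
$a,b,c\in\Z/2$ with $a+b+c=\sigma_i$, where $m_{abc}$ is adjacent to
$o^i_a$, $r^i_b$ and $r^{i+1}_c$.
\end{enumerate}
The vertices named $f$, $t$ or $m$ form the left side. No two of them have
two common neighbors, so there is no $4$-cycle.

The vertices of one block which are named by the same letter form a
\emph{class}, and each $y_j$ is a class by itself. Let $K=2|V(H_\sigma)|$.
Give each class $C$ its own positive integer $a_C$ which has only the digits
$0$ and $1$ in base $3$, and put $\lambda(c)=Ka_C$ for $c\in C$. Treat the
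$w$- and $t$-classes first. Then choose the other values of $\lambda$ larger
than
$$\Lambda_0=|V(H_\sigma)|+\sum_{c\text{ named $w$ or $t$}}\lambda(c).$$
This can be done with polynomially bounded numbers. Let
$S_\sigma=H_\sigma^\lambda$.

We need two symmetries. First, exchanging $r^i_0$ and $r^i_1$ changes both
$\sigma_{i-1}$ and $\sigma_i$. So, up to isomorphism, $S_\sigma$ depends
only on $|\sigma|=\sum_i\sigma_i\in\Z/2$. We call the two graphs $S^0$ and
$S^1$. Second, each transposition of $w_1,w_2,w_3$ extends to a reflection
of the $12$-cycle, which exchanges the odd and the even $f_j$. Hence:
\begin{itemize}
\item[$(*)$] Exchanging what is attached to two of $w^i_1,w^i_2,w^i_3$ has,
up to isomorphism, the same effect as changing $\sigma_i$.
\end{itemize}

\subsection{There is only one candidate}

\begin{lemma}\label{le:rigid}
$S^0\not\cong S^1$. If $B(S)=B(S^0)$, then $S\cong S^0$ or $S\cong S^1$.
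\end{lemma}
\begin{proof}
In $S_\sigma$, a vertex of degree $d$ in the class $C$ has
$\lfloor d/K\rfloor=a_C$. The two terminals of a block have different
degrees, by the condition on the rows of $Q$. So an isomorphism
$S_\sigma\to S_{\sigma'}$ preserves the classes and fixes the terminals. It
then fixes the $12$-cycles and the pairs $o^i$ pointwise. It may exchange
the vertices of some pairs $r^i$, but this does not change $|\sigma|$. Thus
$S^0\not\cong S^1$.

Let $B(S)=B(S^0)$. By Lemma \ref{le:local}, $S$ has no $4$-cycle. Define
the classes of $S$ by the degrees. They have the same sizes as in $S^0$, and
any two of them are joined by the same number of edges as in $S^0$.

Give the pendant vertices the number $a=0$. For numbers with digits $0,1$ in
base $3$, the equation $a+a'=2a_C$ forces $a=a'=a_C$. So two vertices with
degree sum $D$ both lie in $C$ iff $\lfloor D/K\rfloor=2a_C$. Let $d_C(c)$
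be the number of neighbors of $c$ in $C$. By Lemma \ref{le:local}(iii),
$$\sum_{\text{classes }C'}\ \sum_{c\in C'}\binom{d_C(c)}{2}$$
is the same for $S$ and $S^0$. For a given number of edges between $C$ and
$C'$, the inner sum is smallest exactly when the numbers $d_C(c)$, $c\in C'$,
differ by at most one. This holds in $S^0$ for all $C,C'$. So it holds in
$S$ as well.

Consider a block of $S$. Each $f$-vertex has one neighbor in each of the
$w$-, $g$- and $o$-classes. The pair $o$ splits the $f$-vertices into two
triples. Each $w$- or $g$-vertex has two $f$-neighbors. As there is no
$4$-cycle, the $w$-vertices and the $g$-vertices describe two disjoint
perfect matchings between the triples. Their union is a $6$-cycle, which
gives the $12$-cycle of (i) and the edges of (ii). The terminals are
adjacent to two different $w$-vertices, which we may call $w_1$ and $w_2$.

Each $m$-vertex has one neighbor in each of its three pairs, and so defines
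a triple in $(\Z/2)^3$. Two of these four triples agree in at most one
coordinate. Hence all four have the same sum, which we call $\sigma_i$.

Each terminal and each $y_j$ is the only vertex of its degree. By
Lemma \ref{le:local}(ii), the edges between them are as in $S^0$, and
$w_1,w_2$ are the two vertices of larger degree in their class. The degrees
now determine the numbers of pendant vertices, and $e(1,1)=0$ excludes
further components. So $S\cong S_\sigma$.
\end{proof}

\subsection{The difference is a permanent}

\begin{lemma}\label{le:diff}
$B(S^0)-B(S^1)=R\cdot\per Q$ for a non-zero polynomial $R$.
\end{lemma}
\begin{proof}
We have
$$2^{n-1}\bigl(B(S^0)-B(S^1)\bigr)=\sum_\sigma(-1)^{|\sigma|}B(S_\sigma),$$
and we expand the right side by Proposition \ref{pr:roles}. In a sum over
configurations, call a vertex \emph{absent} if it has been deleted,
\emph{forced} if it must be a center, and \emph{free} if it is unrestricted.

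\smallskip\noindent\emph{Step 1: the columns.}
Fix the roles of the $y_j$, and of those terminals which are matched with
some $y_j$ or are leaves of some $y_j$. For the rest of the graph, these
terminals are absent. A terminal which has some $y_j$ as a leaf is forced.
All other terminals are free. Let $\gamma$ be this list of conditions. The
configurations which extend our choice contribute the weight of the fixed
roles times
$$Z(\gamma)=\sum_\sigma(-1)^{|\sigma|}Z_\sigma(\gamma),$$
where $Z_\sigma(\gamma)$ sums over the configurations of
$H_\sigma-\{y_1,\ldots,y_n\}$ subject to $\gamma$.

By $(*)$, exchanging the conditions of the two terminals of a block changes
the sign of $Z(\gamma)$. So $Z(\gamma)=0$ if these conditions are equal. If
a terminal is absent, two $w$-vertices of its block have no terminal
attached, and $(*)$ again gives $Z(\gamma)=0$.

In the remaining terms, each of the $n$ blocks has one forced and one free
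terminal. Each forced terminal has at least one of the $n$ vertices $y_j$ as
a leaf, so it has exactly one. These terms thus correspond to the
permutations $\pi$ with all $Q_{i\pi(i)}\neq0$. The term of $\pi$ is
$v^nZ^+\prod_iQ_{i\pi(i)}$, where $Z^+$ is the value of $Z(\gamma)$ when all
$t_+$ are forced and all $t_-$ are free. Hence $R=2^{1-n}v^nZ^+$, and it
remains to show $Z^+\ne0$.

\smallskip\noindent\emph{Step 2: the parity gadgets.}
Let $Z^\circ$ be the part of $Z^+$ in which all centers are $w$-vertices or
terminals. Its total degree in $u,v$ is at most $\Lambda_0$. Every other
term of $Z^+$ is divisible by $(1+u)^{\Lambda_0+1}$ or by
$(1+v)^{\Lambda_0+1}$. So it suffices to show $Z^\circ\ne0$.

In $Z^\circ$, the vertices named $o$, $r$ or $m$ are single or matched. Fix
the set of vertices which the parity gadget of block $i$ matches in its
three pairs, and take the alternating sum of its weight over $\sigma_i$.
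This sum changes sign if the two vertices of one pair are exchanged. So it
vanishes unless the gadget matches exactly one vertex of each pair, say
$o^i_a$, $r^i_b$ and $r^{i+1}_c$. There are four ways to match these three
vertices if $a+b+c=\sigma_i$, and two ways otherwise. One $m$-vertex stays
single. The alternating sum is therefore $2(-1)^{a+b+c}\eta^3(1-zu)$.

The two gadgets at a pair $r^i$ must use different vertices of it. The two
possibilities give a factor $-2$. The vertex $o_{1-a}$ is either single, and
these terms cancel between $a=0$ and $a=1$, or it is matched with some $f_j$.
Hence
$$
Z^\circ=\prod_i\bigl(-4\eta^4(1-zu)\,\theta_i\bigr),\qquad
\theta_i=\sum_{j=1}^6(-1)^{j+1}Y_j .
$$
Here $Y_j$ sums over the configurations of the $12$-cycle and the terminals
of block $i$ in which $f_j$ is absent, $t_+$ is forced, and no $f$- or
$g$-vertex is a center.

\smallskip\noindent\emph{Step 3: the cycle.}
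Summing over the roles of the terminals leaves a linear combination of
conditions at each $w$-vertex:
\begin{align*}
w_1&:\quad zu\,\varphi(t_+)\,([\text{free}]+v\,[\text{absent}]),\\
w_2&:\quad c_1[\text{free}]+c_2[\text{absent}]+u\,[\text{forced}],\\
w_3&:\quad [\text{free}].
\end{align*}
The last term at $w_2$ is the case where $t_-$ is a leaf of $w_2$. The
polynomials $c_1,c_2$ will not matter. By the reflections of the cycle, the
alternating sum over $j$ vanishes when two $w$-vertices have the same
condition. So we may take $w_1$ absent and $w_2$ forced, and assume that
$w_3$ is not a center.

Up to a non-zero factor, $Y_j$ is then replaced by a sum $Y'_j$ over the
matchings of the two paths
$$f_1\,g_1\,f_2\qquad\text{and}\qquad f_3\,g_2\,f_4\,w_3\,f_5\,g_3\,f_6,$$
with $f_j$ deleted. Each edge has weight $\eta$. An unmatched right vertex
has weight $1-zv$. An unmatched $f$-vertex has weight $1-zu$, increased by
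$u$ for $f_2$ and $f_3$, which may be leaves of $w_2$.

Put $z=1/u$. Then those of $f_1,f_4,f_5,f_6$ which are present must be
matched, and listing the matchings gives
$$
Y'_j=u\eta^3\bigl(\eta+\kappa_j(u-v)\bigr),\qquad
(\kappa_1,\ldots,\kappa_6)=(1,0,0,1,2,3).
$$
The alternating sum is $-u\eta^3(u-v)\neq0$. So $\theta_i\ne0$ for all $i$,
and $Z^\circ\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eq}]
The graphs $S^0$ and $S^1$ have the same number of edges. The graphs
$G(S^0)$ and $G(S^1)$ are connected, bipartite and computable from $Q$ in
polynomial time. By Lemma \ref{le:rigid} they are not isomorphic. By
Proposition \ref{pr:chromexp} and Lemma \ref{le:readchrom}, they are
chromatically equivalent iff $B(S^0)=B(S^1)$. By Lemma \ref{le:diff}, this
holds iff $\per Q=0$.

By Lemmas \ref{le:readchrom} and \ref{le:rigid}, every graph chromatically
equivalent to $G(S^0)$ is isomorphic to $G(S^0)$ or $G(S^1)$. So $G(S^0)$
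fails to be chromatically unique iff $\per Q=0$. Both hardness claims now
follow from Lemma \ref{le:per}.

Graphs $G,G'$ with at most $n$ vertices are chromatically equivalent iff
$$
\sum_{x=0}^n\bigl(P(G,x)^2+P(G',x)^2\bigr)=\sum_{x=0}^n2\,P(G,x)P(G',x).
$$
Both sides are $\shP$-functions, so the problem is in $\CeP$. The last claim
of the theorem is Proposition \ref{pr:collapse}.
\end{proof}

Since $\coNP\subseteq\CeP$, we obtain the following statement, which bears
on the search for short certificates in \cite{BFM}.

\begin{corollary}
Unless $\NP=\coNP$, chromatic equivalence has no certificates of polynomial
length which can be checked in polynomial time.
\end{corollary}

\section{Conclusion and open problems}
\label{se:conclu}

Unless the polynomial hierarchy collapses, no criterion within it describes
the chromatic polynomials, the chromatically equivalent pairs, the
chromatically unique graphs, or the face vectors of flag complexes. In each
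case the reason is a subset expansion whose terms can be recovered from
their sum.

For $\CHROM$ our reduction has to guess the polynomial. We have not obtained
an analogue of Theorem \ref{th:flag}.

\begin{oproblem}
Is $\CHROM$ $\NP$-hard under deterministic reductions?
\end{oproblem}

The graphs which are not chromatically unique form a language in
$\NP^{\shP}$, while our lower bound is $\CeP$.

\begin{oproblem}
Determine the exact complexity of chromatic uniqueness.
\end{oproblem}

Our flag complexes have unbounded dimension, and the graphs $G(S)$ are
dense. The results do not exclude characterizations in restricted settings.

\begin{oproblem}
How hard is it to recognize the face vectors of flag complexes of a fixed
dimension, or the chromatic polynomials of planar graphs?
\end{oproblem}

\end{document}
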